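\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\begin{document}
\title{Sharp integral condition for greedy animals\\
on transitive graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the necessary and sufficient condition for linear growth of greedy
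animals with nonnegative i.i.d.\ weights on every vertex-transitive graph of
polynomial growth of degree $q\ge2$. We also prove a law of large numbers and
two-sided estimates at every finite size. The case of $\Z^q$ is a recent theorem
of Baslingker, Spivak and Vir\'ag. In general the condition involves a second
invariant of the graph besides $q$, and it differs between $\Z^4$ and the
Heisenberg group. On $\Z^q$ itself, we determine the growth constant up to
absolute factors, uniformly in the dimension and in the weight distribution.
\end{abstract}

\section{Introduction and main results}

Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with
a root $o$. Give its vertices independent weights $X_x$, each distributed as a
random variable $X$ with values in $[0,\infty)$. An \emph{animal} is a finite
connected set of vertices containing $o$. We study
\[
N_X(n)=\max\Big\{\sum_{x\in\mathcal A}X_x:\ \mathcal A\text{ is an animal with
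$n$ vertices}\Big\}.
\]

For $G=\Z^q$, $q\ge2$, \citet{CGGK} proved that $N_X(n)$ grows at most linearly
if $\E X^q(\log^+X)^{q+\epsilon}$ is finite for some $\epsilon>0$, and that this
fails if $\E X^q=\infty$. \citet{GK} proved convergence of $N_X(n)/n$ under the
first condition, which \citet{M} relaxed to $\int_0^\infty\P(X>t)^{1/q}dt<\infty$.
\citet{GGN} found weights on $\Z^2$ with finite variance and superlinear growth.
The gap was closed by \citet{BSVb}, building on their work on last passage
percolation \citep{BSVa}. They showed that the growth constant satisfies
\begin{equation}\label{eq:BSV}
c_qJ_q^{\frac{q+1}{2q}}\le\mu_{\Z^q}(X)\le C_qJ_q^{\frac{q+1}{2q}},\qquad
J_q=\int_0^\infty\P(X>t)^{\frac2{q+1}}\,t^{\frac{q-1}{q+1}}\,dt .
\end{equation}
We improve \eqref{eq:BSV} in two ways. We replace $\Z^q$ by any transitive graph
of polynomial growth of degree at least two, and on $\Z^q$ we give an estimate
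whose constants do not depend on $q$.

From now on $G$ has polynomial growth. By the theorems of \citet{Gr} and
\citet{Tr}, it is quasi-isometric to a lattice in a simply connected nilpotent
Lie group $H$. Let $\h=\h_1\supset\h_2\supset\cdots$, with
$\h_{j+1}=[\h,\h_j]$, be the lower central series of the Lie algebra of $H$. Let
$\g=\bigoplus_j\h_j/\h_{j+1}$ be the associated graded Lie algebra, with first
layer $V=\h_1/\h_2$. Balls of radius $n$ in $G$ have size of order $n^q$, where
$q=\sum_j\dim\h_j$ \citep{Ba,Gu}. We assume $q\ge2$.

For $v\in V$, let $F_k(v)\subset\g$ be spanned by the brackets
$[y_1,[y_2,\dots,y_r]\cdots]$, with $r\ge1$ and $y_i\in V$, in which at most $k$
entries differ from $v$. Define
\[
D=\min_{v\in V}\ \sum_{k\ge0}\codim F_k(v),\qquad s=\frac{2q}{2q-D}.
\]
Since $F_0(v)=\R v$ and $F_k(v)$ contains the first $k$ layers, we have
$1\le D\le q-1$ and $1<s<2$. The relevant size of $X$ is the Lorentz quasi-norm
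\[
\|X\|=\Big(\int_0^\infty\P(X>t)^{s/q}\,t^{s-1}\,dt\Big)^{1/s}.
\]

\begin{theorem}\label{thm:main}
For every $X$, the ratio $N_X(n)/n$ converges almost surely to a constant
$\mu_G(X)\in[0,\infty]$, and in $L^1$ if this constant is finite. There are
$c,C>0$ depending only on $G$ such that
\[
c\|X\|\le\mu_G(X)\le C\|X\|.
\]
\end{theorem}

\begin{remark}
If $\g$ is abelian then $D=q-1$, so Theorem \ref{thm:main} contains
\eqref{eq:BSV}. Otherwise some $F_1(v)$ is strictly larger than $V$, and
$D\le q-2$. Thus $J_q<\infty$ is the correct criterion only for graphs
quasi-isometric to $\Z^q$.
\end{remark}

The finite size bounds of \citet{BSVb} for animals extend as well. Write
$X^*(p)=\inf\{t\ge0:\P(X>t)\le p\}$, so that $X^*(p)=0$ for $p\ge1$.

\begin{theorem}\label{thm:finite}
Let $K_n=X^*(n^{-q})$. For all $X$ and $n\ge1$, with constants depending only
on $G$,
\[
\E N_X(n)\asymp n\|X\wedge K_n\|+n^q\int_{K_n}^\infty\P(X>t)\,dt .
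\]
\end{theorem}

As an example, compare $\Z^4$ with a Cayley graph of the discrete Heisenberg
group. Both have $q=4$. The Heisenberg algebra has dimension three and
$F_1(v)=\g$ for $v\ne0$, so $D=2$ and $s=4/3$, whereas $\Z^4$ has $s=8/5$.
Suppose that $\P(X>t)\sim t^{-4}(\log t)^{-\beta}$. Growth is linear on $\Z^4$
exactly when $\beta>5/2$, and on the Heisenberg group exactly when $\beta>3$.
For $\beta=0$, the orders of $\E N_X(n)$ are $n(\log n)^{5/8}$ and
$n(\log n)^{3/4}$ respectively.

The ratio $C_q/c_q$ in \eqref{eq:BSV} cannot stay bounded as $q$ grows, because
$J_q$ misses the contribution of weights that occur at spacings smaller than
$q$. Our last result identifies this contribution.

\begin{theorem}\label{thm:dimfree}
For all $q\ge2$ and all $X$, with absolute constants,
\[
\mu_{\Z^q}(X)\asymp\frac1q\,J_q^{\frac{q+1}{2q}}
+\int_{\log q}^{q}\Big(\sup_{\log q\le\lambda\le r}
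\frac{X^*(e^{-\lambda})}{\lambda}\Big)\frac{dr}r .
\]
\end{theorem}

The proofs allow a path to change direction by $\eps_k$ at the $k$th scale,
subject to a bound on $\sum\eps_k^2$. This principle underlies the constructions
of \citet{GGN} and \citet{BSVa}, as well as the traveling salesman theorems of
\citet{J} and, in Carnot groups, \citet{Li}. The exponent $D$ enters because
paths of duration $T$ whose velocity is within $\eps$ of a generic vector fill a
volume of order $T^q\eps^D$. A related filtration governs random walks with
drift on nilpotent groups; see \citet{BB}.

The arguments for \eqref{eq:BSV} insert points into straight segments with fixed
endpoints and rely on Euclidean formulas for the cost of doing so. We use
different arguments. For the upper bound we rank the weights on a path and count
the tuples of vertices it can visit, in the spirit of \citet{BT}. For the lower
bound we choose a random path without looking at the weights, show that it is
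spread in the sense of \citet{T10}, and apply the selector process theorem of
\citet{PP}.

Unless stated otherwise, $c,C$ are positive constants depending only on $G$. We
will use that $X^*(p)>t$ if and only if $p<\P(X>t)$. By Fubini's theorem this
gives
\begin{equation}\label{eq:norm}
\|X\|^s=\int_0^\infty b(r)^s\,\frac{dr}r,\qquad b(r)=rX^*(r^q).
\end{equation}

\section{Continuous paths and the upper bound}\label{sec:upper}

Choose a complement $V_j$ of $\h_{j+1}$ in each $\h_j$, and an inner product
making the $V_j$ orthogonal. This identifies $\g$ with $\h$ as a vector space,
and $V$ with $V_1$. We also identify $H$ with $\h$ by the exponential map, so
that Lebesgue measure is invariant under left and right translations. Let
$\dil_T$ multiply $V_j$ by $T^j$. Its determinant is $T^q$.

The \emph{path with control} $u:[0,t]\to V$ is the solution of
$\gamma^{-1}\gamma'=u$ started at the identity. Its length is $\int|u|$.
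Minimizing length defines the left-invariant Carnot--Carath\'eodory metric on
$H$. Fix a quasi-isometry $\iota:G\to H$ sending $o$ to the identity, and a
measurable $\psi:H\to G$ with $\iota(\psi(y))$ at bounded distance from $y$. We
say that a path \emph{visits} $x\in G$ if it passes through $\iota(x)$. Since
$G$ has bounded degree, the following hold.
\begin{itemize}
\item[(a)] All vertices of an animal of size $k$ are visited by one path of
length at most $Ck$, obtained by walking around a spanning tree.
\item[(b)] The image under $\psi$ of a path of length at most $n$, where
$n\ge1$, lies in an animal of size at most $Cn$.
\item[(c)] The number of $x$ with $\iota(x)$ in a given set is at most $C$ times
the volume of the unit neighborhood of that set.
\end{itemize}

We measure how much a path turns at each scale as follows. Let $u:[0,n]\to V$
satisfy $|u|\le1$, and let $L\ge0$ be an integer. Let $u_j$ be the step function
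obtained by averaging $u$ over $2^j$ equal subintervals. Put $\Delta_0=u_0$,
$\Delta_i=u_i-u_{i-1}$ for $1\le i\le L$, and $\Delta_{L+1}=u-u_L$. By
orthogonality, the numbers $\alpha_i=(n^{-1}\int|\Delta_i|^2)^{1/2}$ satisfy
$\sum\alpha_i^2\le1$. With $\theta=1/(2q)$, define for $0\le j\le L$
\[
\eps_j(u)=2^{-\theta j}+2^{-\theta(L-j)}+\sum_i2^{-\theta|i-j|}\alpha_i .
\]
Convolution with a summable sequence is bounded on $\ell^2$, so
\begin{equation}\label{eq:eps}
\sum_j\eps_j^2\le C,\qquad\eps_{j+1}\le\sqrt2\,\eps_j,\qquad\eps_j\ge2^{-j}.
\end{equation}

\begin{theorem}\label{thm:upper}
We have $\E N_X(k)\le Ck\|X\|$ for all $k$, and
$\limsup_kN_X(k)/k\le C\|X\|$ almost surely.
\end{theorem}

The geometry enters through one counting estimate, whose proof is postponed.

\begin{lemma}\label{lem:count}
Let $n=2^L$, $m=2^j\le n$, $T=n/m$ and $\eps>0$. At most
$(C_1^qT^q\eps^D)^m$ sequences of vertices $(x_1,\dots,x_m)$ are visited in this
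order by some path whose control $u:[0,n]\to V$ has $|u|\le1$ and
$\eps_j(u)\le\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assume $0<\|X\|<\infty$. Write $X_x=X^*(U_x)$, with independent labels $U_x$
uniform on $(0,1)$. Consider paths of duration $n=2^L$ with $|u|\le1$, and put
\[
r_j=r_j(u)=2^{j-L}\eps_j(u)^{-D/q}.
\]
For $z>0$, let $B_j(z)$ be the event that some such path visits $m=2^j$ distinct
vertices with labels at most $(zr_j(u))^q$. By \eqref{eq:eps}, the paths fall
into at most $C(j+1)$ classes of the form $\eps/2<\eps_j(u)\le\eps$. In one
class, the threshold for the labels is at most $(2z)^qT^{-q}\eps^{-D}$. Lemma
\ref{lem:count} and a union bound give
\begin{equation}\label{eq:union}
\P(B_j(z))\le C(j+1)(2C_1z)^{qm}\le(C_2z)^{qm},\qquad
\P\Big(\bigcup_jB_j(z)\Big)\le2(C_2z)^q .
\end{equation}

Suppose that no $B_j(z)$ occurs. Take at most $n$ vertices visited by one path
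and rank them by increasing label. Those with rank in $[2^j,2^{j+1})$ have
weight at most $X^*((zr_j)^q)$. So their total weight is at most
\begin{equation}\label{eq:holder}
\begin{aligned}
\sum_j2^jX^*((zr_j)^q)&=\frac nz\sum_j\eps_j^{D/q}\,b(zr_j)\\
&\le\frac nz\Big(\sum_j\eps_j^2\Big)^{\frac D{2q}}
\Big(\sum_jb(zr_j)^s\Big)^{\frac1s}\le\frac{Cn}z\|X\|.
\end{aligned}
\end{equation}
H\"older's inequality applies because $D/(2q)+1/s=1$. The last step follows
from \eqref{eq:norm}, since $r_{j+1}\ge\sqrt2\,r_j$ and $b\ge b(r)/\sqrt2$ on
$[r/\sqrt2,r]$. By (a), animals of size $k$ are covered by this bound for a
suitable $n\in[k,Ck]$. Hence $\P(N_X(k)>Ck\|X\|/z)\le Cz^q$ for all $z>0$. As
$q>1$, the bound on the mean follows.

For the almost sure bound, fix $z=1/(2C_2)$ and put
$p_{j,L}=\P(X>\|X\|n/m^2)$. Define $B'_{j,L}$ like $B_j(z)$, with the extra
requirement that the $m$ labels be at most $p_{j,L}$. Each threshold in the
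union bound above is at least $cn^{-q}$. Replacing one of the $m$ factors by
$p_{j,L}$ therefore gives $\P(B'_{j,L})\le C2^{-m}n^qp_{j,L}$. The function $b$
is bounded and $s\le q$, so $\E X^q=q\int b(r)^q\,dr/r<\infty$. Consequently
\[
\sum_j\sum_{L\ge j}\P(B'_{j,L})\le
C\,\frac{\E X^q}{\|X\|^q}\sum_{m\ge1}2^{-m}m^{2q}<\infty .
\]
Almost surely, for large $L$ none of these events occurs. Then a vertex of rank
at least $2^j$ has weight at most $X^*((zr_j)^q)+4^{-j}n\|X\|$. The extra terms
add at most $2n\|X\|$ to \eqref{eq:holder}.
\end{proof}

To prove Lemma \ref{lem:count} we need a norm on controls which is small on
rapid oscillations and still bounds iterated integrals, as in the integration
theory of \citet{Y}. For integrable $V$-valued $f$, let
$\osc f=\sup_I|\int_If|$, the supremum being over intervals. Set
\[
\|f\|_*=\inf\Big\{\sum_i\|f_i\|_1^{1-1/q}(\osc f_i)^{1/q}:\
f=\sum_if_i\text{, a finite sum}\Big\}.
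\]
This is subadditive, and $\osc f\le\|f\|_*\le\|f\|_1$.

Consider an integral over $0<t_1<\dots<t_r<t$, with $r\le q$, of a product of
coordinates of $f_1,\dots,f_k$, evaluated at $k\ge1$ distinct time variables.
Integrating first in the variable of $f_i$, for the best $i$, bounds it by
\[
t^{r-k}\Big(\prod_i\|f_i\|_1\Big)\min_i\frac{\osc f_i}{\|f_i\|_1}
\le t^{r-k}\prod_i\|f_i\|_1^{1-1/q}(\osc f_i)^{1/q}.
\]
By multilinearity it is then at most $t^{r-k}\prod_i\|f_i\|_*$.

The Chen--Strichartz formula \citep{S} states that, for universal coefficients
$c_\sigma$,
\[
\gamma(t)=\sum_{r\ge1}\sum_{\sigma\in S_r}c_\sigma
\int_{0<t_1<\dots<t_r<t}
[u(t_{\sigma(1)}),[\dots,u(t_{\sigma(r)})]\cdots]_{\h}\ dt_1\cdots dt_r .
\]
The terms with $r>q$ vanish. Fix an orthonormal basis $e_1,\dots,e_d$ of $V$.
For a word $w$ of length at most $q$ in the letters $0,\dots,d$, let $k(w)$ be
its number of nonzero letters. Let $[w]_v$ be the nested bracket in $\g$
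obtained by reading $0$ as $v$ and $i$ as $e_i$. A bracket in $\h$ of $r$
vectors of $V$ equals the same bracket in $\g$ modulo $\h_{r+1}$. Hence, if
$u=v+f$ on $[0,t]$, with $|v|\le2$ and $T\ge\max(t,1)$, then
\begin{equation}\label{eq:expand}
\dil_{1/T}\gamma(t)=\sum_wc_w(f)\big([w]_v+O(1/T)\big).
\end{equation}
The error vectors do not depend on $f$. The coefficient $c_w(f)$ does not depend
on $v$. It is the value at $(f,\dots,f)$ of a $k(w)$-linear form bounded by
$C\prod_i(\|f_i\|_*/T)$.

In a basis of $\g$, at least $\codim F_k(v)$ vectors lie outside $F_k(v)$.
Since $[w]_v\in F_{k(w)}(v)$, summing over $k$ shows that for every $v\in V$,
\begin{equation}\label{eq:basis}
\text{if the vectors }[w_i]_v\text{ form a basis of }\g,
\quad\text{then}\quad\sum_ik(w_i)\ge D .
\end{equation}

The next lemma describes a control between $m$ given times by a short code.

\begin{lemma}\label{lem:code}
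Let $n>0$, let $u:[0,n]\to V$ satisfy $|u|\le1$, and let $m=2^j\le2^L$, $T=n/m$
and $\eps>0$. Given $0=t_0\le\dots\le t_m\le n$, put $I_a=[t_{a-1},t_a)$. There
are positive integers $h_a$ with $\sum_ah_a\le Cm(1+\eps_j(u)/\eps)$, and
vectors $v_a\in\eps\Z^d$ with $|v_a|\le1$ and $v_0=0$, such that for
$1\le a\le m$,
\[
|I_a|\le h_aT,\qquad|v_a-v_{a-1}|\le h_a\eps,\qquad
\|(u-v_a)\one_{I_a}\|_*\le2h_a^2\eps T .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
For $|v|\le1$, $R\ge1$ and $\beta>0$, let $\mathcal T_v(R,\beta)$ be the set of
endpoints of paths of duration at most $R$ with $|u|\le1$ and
$\|u-v\|_*\le\beta R$. We claim that for every $y\in H$,
\begin{equation}\label{eq:tube}
\#\{x:\iota(x)\in y\,\mathcal T_v(R,\beta)\}\le CR^q(\beta^D+1/R).
\end{equation}
We may assume $\beta\le2$. Appending a piece of duration one to a path shows
that the unit neighborhood of $\mathcal T_v(R,\beta)$ lies in
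$\mathcal T_v(2R,\beta')$, where $\beta'=\beta+1/R$. By \eqref{eq:expand}, the
image of the latter set under $\dil_{1/(2R)}$ lies in a Minkowski sum of
symmetric segments. Their generators are the vectors $C\beta'^{\,k(w)}[w]_v$,
together with $C/R$ times the coordinate vectors. The volume of such a sum is a
constant times the sum of the absolute determinants of all bases chosen from the
generators. A determinant involving a generator of the second kind is $O(1/R)$.
All others are $O(\beta'^{\,D})$ by \eqref{eq:basis}. Now (c) gives
\eqref{eq:tube}.

Apply Lemma \ref{lem:code} to the times at which $x_1,\dots,x_m$ are visited.
Since $\sum h_a\le Cm$, there are at most $C^m$ sequences $(h_a)$, and
$\prod h_a\le C^m$ for each. Given $(h_a)$, there are at most
$\prod(3h_a)^d\le C^m$ sequences $(v_a)$. With $x_0=o$, we have
$\iota(x_a)\in\iota(x_{a-1})\mathcal T_{v_a}(h_aT,2h_a\eps)$. If there is any
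path to count, then $\eps\ge T^{-\theta}$ and so $\eps^D\ge1/T$. By
\eqref{eq:tube}, there are at most $Ch_a^{q+D}T^q\eps^D$ choices for $x_a$ given
$x_{a-1}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:code}]
Obtain $v_a$ by rounding each coordinate of $u_j(t_{a-1})$ towards zero to a
multiple of $\eps$. The total variation of $u_j$ is at most
$\sum_{i\le j}2^{i+1}\alpha_i\le2m\eps_j$. Also $|v_1|\le1\le m\eps_j$. Therefore
\begin{equation}\label{eq:coarse}
\sum_a\Big(|v_a-v_{a-1}|+\sup_{I_a}|u_j-v_a|\Big)\le Cm(\eps+\eps_j).
\end{equation}
For $i>j$, the function $\Delta_i$ integrates to zero over each dyadic interval
of length $2^{1-i}n$. Only two end pieces contribute to its integral over any
interval, so
$\osc(\Delta_i\one_{I_a})\le C(2^{-i}n)^{1/2}\|\Delta_i\one_{I_a}\|_2$. By
Cauchy--Schwarz,
\[
\sum_a\osc(\Delta_i\one_{I_a})\le C2^{(j-i)/2}n\alpha_i,\qquad
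\sum_a\|\Delta_i\one_{I_a}\|_1\le n\alpha_i .
\]
H\"older's inequality gives
$\sum_a\|\Delta_i\one_{I_a}\|_*\le C2^{\theta(j-i)}n\alpha_i$. Summing over
$i>j$,
\begin{equation}\label{eq:fine}
\sum_a\|(u-u_j)\one_{I_a}\|_*\le Cn\eps_j .
\end{equation}
Let $h_a$ be the least positive integer that is at least each of
\[
|I_a|/T,\qquad|v_a-v_{a-1}|/\eps,\qquad\sup_{I_a}|u_j-v_a|/\eps,\qquad
\|(u-u_j)\one_{I_a}\|_*/(\eps T).
\]
The bound on $\sum h_a$ follows from \eqref{eq:coarse} and \eqref{eq:fine}.
Finally, $\|(u-v_a)\one_{I_a}\|_*\le h_a\eps T+h_a\eps|I_a|\le2h_a^2\eps T$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is $B\ge4$, depending only on $G$, such that for all $L\ge1$,
\[
\E N_X(\lceil CB^L\rceil)\ge cB^L\,\|X\wedge X^*(B^{-Lq})\|.
\]
\end{theorem}

We need two lemmas, both proved at the end of the section. The first reduces the
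problem to building a random set that does not depend on the weights.

\begin{lemma}\label{lem:spread}
Let $p_k\in(0,1)$ be finitely many numbers, any two differing by a factor of at
least $2$. Let $Z$ be a random set of pairs $(x,k)$ whose vertices $x$ are
distinct and lie in an animal of size $n$. Suppose that for every set $S$ of
pairs,
\[
\P(S\subset Z)\le\prod_{(x,k)\in S}\frac{p_k}2,\qquad\text{and that}\qquad
\P\Big(\sum_{(x,k)\in Z}X^*(p_k)\ge w_0\Big)>\frac12 .
\]
Then $\E N_X(n)\ge cw_0$, where $c>0$ is an absolute constant.
\end{lemma}

Fix a unit vector $\e\in V$ attaining the minimum in the definition of $D$, and
let $V'$ be its orthogonal complement in $V$. The map
$\tau(y)=\langle y,\e\rangle$ is a homomorphism $H\to\R$. A path with control in
$\e+V'$ has $\tau(\gamma(t))=t$. The hyperplanes $\{\tau=t\}$ have dimension
$\nu=\dim\h-1$. Left and right translations permute them and preserve their
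Lebesgue measures. For $z\in\R^\nu$ we write $z\cdot\varphi=\sum_iz_i\varphi_i$.

\begin{lemma}\label{lem:density}
There are smooth functions $\varphi_1,\dots,\varphi_\nu:\R\to V'$ supported in
$(0,1)$, a point $z_0\in\R^\nu$ and $\delta\in(0,1)$ with the following
property. Let $v\in\e+V'$ and $f:[0,T]\to V'$ satisfy
\[
|v-\e|\le\delta,\qquad\|f\|_*\le\delta\eps T,\qquad\text{where}\quad
0<\eps\le\delta,\quad T\eps^D\ge1/\delta .
\]
Let $z$ be uniform on a ball of radius $\delta$ whose center is within $\delta$
of $z_0$ or $-z_0$. Then the endpoint of the path with control
$v+\eps z\cdot\varphi(t/T)+f(t)$, $0\le t\le T$, has density at most
$C/(T^{q-1}\eps^D)$ on $\{\tau=T\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We will fix $\eta\le\delta$ small, then $B$ large, then $A$ large. None of these
choices depends on $L$ or $X$.

\medskip\noindent\textbf{Choice of scales.}
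For $1\le k\le L$ put $b_k=b(B^{-k})$, and let $\bar b=(\sum b_k^s)^{1/s}$. By
\eqref{eq:norm}, $\|X\wedge X^*(B^{-Lq})\|\le B\bar b$, so we may assume
$\bar b>0$. Define
\begin{gather*}
\eps_k=\eta\max\Big\{2^{1-k},\ 2^{k-L},\
\max_j2^{-|j-k|}(b_j/\bar b)^{s/2}\Big\},\\
R_k=AB^k\eps_k^{-D/q},\qquad W_k=R_k^{q-1}\eps_k^D .
\end{gather*}
Then $\eps_k\le\eps_L=\eta$, $\sum\eps_k^2\le5\eta^2$ and $R_kW_k=A^qB^{kq}$.
Consecutive $\eps_k$ differ by a factor of at most $2$. Hence
$B/2\le R_{k+1}/R_k\le2B$ and $1\le W_{k+1}/W_k\le2B^{q-1}$. Taking $B\ge2^D$
and $A\ge\eta^{-D}/\delta$ ensures $R_k\eps_k^D\ge1/\delta$ for all $k$.

\medskip\noindent\textbf{The random path.}
Take independent fair signs $\sigma_k$, and independent vectors $\zeta_{k,i}$,
$i\ge-2$, uniform on the ball of radius $\delta$ about $0$ in $\R^\nu$. Let
$\gamma$ be the path with control $u=\e+\sum_k\eps_k\xi_k$, where
\[
\xi_k(t)=\sum_{i\ge0}y_{k,i}\cdot\varphi(t/R_k-i),\qquad
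y_{k,i}=(-1)^i\sigma_kz_0+\zeta_{k,i}-\zeta_{k,i-2}.
\]
Sums of $y_{k,i}$ over consecutive $i$ are bounded. Thus, with $C$ independent
of $\eta,B,A$,
\begin{equation}\label{eq:xi}
|\xi_k|\le C,\qquad|\xi_k'|\le C/R_k,\qquad\osc\xi_k\le CR_k .
\end{equation}
Call a time $t$ \emph{good} if $|\sum_{j>k}\eps_j\xi_j(t)|\le\delta$ for all
$k$. For fixed $t$, the $\xi_j(t)$ are independent and centered. By Doob's
inequality we can fix $\eta$ so that $\P(t\text{ is not good})\le10^{-3}$ and
$\E|u(t)|\le2$ for all $t$.

Let $0=t_0<t_1<\dots<t_m$ have gaps $\ell_a=t_a-t_{a-1}\ge2R_1$. Let $\kappa_a$
be the largest $k\le L$ with $2R_k\le\ell_a$. We claim that for Borel sets
$E_a\subset\{\tau=t_a\}$,
\begin{equation}\label{eq:hit}
\P\big(t_a\text{ is good and }\gamma(t_a)\in E_a\text{ for }1\le a\le m\big)
\le\prod_a\frac{C|E_a|}{W_{\kappa_a}} .
\end{equation}
Write $k=\kappa_m$, $i=\lfloor t_m/R_k\rfloor-1$ and
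$I=[iR_k,(i+1)R_k]\subset[t_{m-1},t_m]$. Condition on all variables except
$\zeta_{k,i}$. This variable affects $\xi_k$ only inside $I$ and after time
$t_m$. So the points $\gamma(t_a)$ with $a<m$, and the goodness of all the
$t_a$, are determined. On $I$ we have
$u(t)=v+\eps_ky_{k,i}\cdot\varphi(t/R_k-i)+f(t)$, where
\[
v=\e+\sum_{j>k}\eps_j\xi_j(t_m),\qquad
f(t)=\sum_{j>k}\eps_j\big(\xi_j(t)-\xi_j(t_m)\big)+\sum_{j<k}\eps_j\xi_j(t).
\]
By \eqref{eq:xi}, for $B$ large,
\[
\frac{\|f\one_I\|_*}{R_k}\le C\sum_{j>k}\eps_j\frac{R_k}{R_j}
+C\sum_{j<k}\eps_j\Big(\frac{R_j}{R_k}\Big)^{1/q}
\le C\eps_k\sum_{r\ge1}2^r\Big(\frac2B\Big)^{r/q}\le\delta\eps_k .
\]
If $t_m$ is good, Lemma \ref{lem:density} applies to the increment of $\gamma$
over $I$. The point $\gamma(t_m)$ is a fixed two-sided translate of this
increment, so its conditional density is at most $C/W_k$. Induction on $m$
proves \eqref{eq:hit}.

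\medskip\noindent\textbf{Sampling the path.}
Put $n=10^6R_L$. For each $k$, take an independent Poisson process of rate
$10^{-4}/R_k$ on $[0,n]$. Its points are the \emph{candidates of level $k$}, and
each has value $X^*(B^{-kq})$. Retain a candidate $t$ of level $k$ if $t$ is
good, $t\ge2R_k$, and no other candidate of level at least $k$ is within $2R_k$
of $t$. Let $Z$ consist of the pairs $(\psi(\gamma(t)),k)$ for the retained
candidates, except that $Z=\emptyset$ if $\gamma|_{[0,n]}$ has length greater
than $20n$. Retained times are at least $2R_1$ apart, and $\tau$ is Lipschitz.
So for large $A$ the vertices of $Z$ are distinct. By (b), they lie in an animal
of size at most $Cn$.

Since $1+sD/(2q)=s$, the total value of all candidates has mean
\[
\bar w=\frac{10^{-4}n}A\sum_k\eps_k^{D/q}b_k\ge100B^L\bar b .
\]
Each level has on average at least $100$ candidates, so the variance of the
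total value is at most $\bar w^2/100$. By the Mecke formula, the expected
fraction of level $k$ that is discarded is at most
\[
10^{-3}+\frac{2R_k}n+\sum_{j\ge k}\frac{4\cdot10^{-4}R_k}{R_j}<\frac1{100}.
\]
Apply Chebyshev's inequality to the total value, and Markov's inequality to the
discarded value and to the length. With probability at least
$1-0.04-0.04-0.1>1/2$, the value of $Z$ is at least $\bar w/4$.

\medskip\noindent\textbf{The spread estimate.}
Suppose that $t_1<\dots<t_m$, with levels $k_1,\dots,k_m$, can be retained
together. Then $t_a\ge2R_{k_a}$, and
$|t_a-t_{a'}|\ge2R_{\min(k_a,k_{a'})}$ for $a\ne a'$. The gaps between two
successive times of level at least $k$ add up to at least $2R_k$, and so do the
gaps before the first such time. Hence
\begin{equation}\label{eq:gaps}
\#\{a:k_a\ge k\}\le\sum_a\min\Big(1,\frac{\ell_a}{2R_k}\Big).
\end{equation}
For $k>\kappa_a$, the $a$th term is at most $2^{\kappa_a+1-k}$. Multiply
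\eqref{eq:gaps} by $\log(W_k/W_{k-1})$, sum over $2\le k\le L$, and exponentiate:
\begin{equation}\label{eq:product}
\prod_aW_{k_a}\le(2B^{q-1})^{2m}\prod_aW_{\kappa_a}.
\end{equation}
By left invariance, a cell $\psi^{-1}(x)$ meets $\{\tau=t\}$ only for $t$ in an
interval of bounded length, and each such section has bounded measure. We bound
$\P(S\subset Z)$ by the expected number of tuples of candidates that satisfy the
separation conditions, are good, and produce the pairs in $S$. The Poisson
factorial moment formula, \eqref{eq:hit} and \eqref{eq:product} give
\begin{equation}\label{eq:spread}
\P(S\subset Z)\le\prod_{(x,k)\in S}\frac{C(2B^{q-1})^2}{R_kW_k}
=\prod_{(x,k)\in S}\frac{C(2B^{q-1})^2}{A^q}\,B^{-kq},
\end{equation}
with $C$ independent of $A$. For large $A$, Lemma \ref{lem:spread} applies with
$p_k=B^{-kq}$ and $w_0=\bar w/4$. Since $n$ is a constant multiple of $B^L$, the
theorem follows.
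\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
We use \citet[Theorem 1.2]{PP}, which gives an absolute constant $C_0$ with the
following property. Let $\Omega$ be a finite set, and let $\Omega_p$ contain
each element independently with probability $p\in(0,1)$. Let
$F(S)=\max_\lambda\sum_{i\in S}\lambda_i$, where $\lambda$ ranges over a finite
family of nonnegative vectors, not all zero. Then there is a family $\mathcal G$
of subsets of $\Omega$ with $\sum_{S\in\mathcal G}p^{|S|}\le1/2$, such that
every $S$ with $F(S)\ge C_0\E F(\Omega_p)$ contains a member of $\mathcal G$.

Assume $w_0>0$ and fix $p<\min_kp_k/2$. Let $\Omega$ consist of
$\lceil p_k/(2p)\rceil$ copies of each pair $(x,k)$ with $x$ within distance $n$
of $o$. Each copy has value $X^*(p_k)$. Lift $Z$ to $\tilde Z\subset\Omega$ by
choosing an independent uniform copy of each element. Then
$\P(S\subset\tilde Z)\le p^{|S|}$ for all $S\subset\Omega$. Let $F(S)$ be the
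largest value of the intersection of $S$ with a possible outcome of $\tilde Z$.
The set $\tilde Z$ contains a member of $\mathcal G$ with probability at most
$1/2$, while $\P(F(\tilde Z)\ge w_0)>1/2$. Hence $C_0\E F(\Omega_p)\ge w_0$.
Thinning gives $\E F(\Omega_{p/2})\ge w_0/(2C_0)$.

Let $Y_x$ be the largest value of a copy in $\Omega_{p/2}$ with vertex $x$, or
zero if there is none. The $Y_x$ are independent, and
\[
\P(Y_x>t)\le\sum_{k:\,p_k<\P(X>t)}\frac{p_k}2\le\P(X>t).
\]
Finally, $F(\Omega_{p/2})$ is at most the largest $Y$-weight of an animal of
size $n$. By stochastic domination its mean is at most $\E N_X(n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
For a map $\Psi$ from $\R^\nu$ into a level set of $\tau$, the Jacobian is
$\det(v,\partial_1\Psi,\dots,\partial_\nu\Psi)$ for any $v$ with $\tau(v)=1$.

We first work in the group with Lie algebra $\g$, where \eqref{eq:expand} has no
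error terms. Given integrable $\varphi_i:[0,1]\to V'$, the endpoint for the
control $\e+\eps z\cdot\varphi$ is $\sum_w\eps^{k(w)}P_w(z)[w]_\e$, for certain
polynomials $P_w$. By \eqref{eq:basis}, its Jacobian in $z$ is divisible by
$\eps^D$. Let $P(z)$ be the coefficient of $\eps^D$. We claim that $P\ne0$ for a
suitable $\varphi$.

Let $E$ be the span of the vectors $\ad_\e^{\,i}y$ with $i\ge0$ and $y\in V'$.
Let $E^{(k)}\subset\ker\tau$ be the span of the nested brackets of at most $k$
elements of $E$. The derivation $\ad_\e$ preserves each $E^{(k)}$, so induction
on the length of a bracket gives $F_k(\e)\subset\R\e+E^{(k)}$. For $t\in\R$ and
$y\in V'$, as the real parameter $x$ tends to zero,
\begin{equation}\label{eq:curve}
\exp(t(\e+xy))\exp(-t\e)=x\int_0^te^{r\ad_\e}y\,dr+O(x^2).
\end{equation}
The integrals on the right span $E$. Choose a basis $Y_1,\dots,Y_\nu$ of
$\ker\tau$ adapted to the flag $(E^{(k)})$, where $Y_i$ is a nested bracket of
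$k_i$ such integrals. Then
\[
\sum_ik_i=\sum_{k\ge0}(\nu-\dim E^{(k)})\le\sum_{k\ge0}\codim F_k(\e)=D .
\]
As in the proof of the ball-box theorem \citep{NSW}, iterated group commutators
of the curves \eqref{eq:curve} give curves
$\Theta_i(x)=x^{k_i}Y_i+O(x^{k_i+1})$. The product
$\Theta(z)=\Theta_1(z_1)\cdots\Theta_\nu(z_\nu)$ satisfies
$\partial_i\Theta=k_iz_i^{k_i-1}(Y_i+O(|z|))$. So the monomial
$\prod_iz_i^{k_i-1}$ has a nonzero coefficient in the Jacobian of $\Theta$.

Now $\Theta(z)$ is a finite product $\prod_j\exp(t_j(\e+z_{i(j)}y_j))$, with
$y_j\in V'$ and real $t_j$ of both signs. The coefficient just found is a
polynomial in the $t_j$, viewed as independent variables. As this polynomial is
not identically zero, it is nonzero at a point with all $t_j>0$. Applying a
dilation, we may also assume $\sum t_j=1$. For these $t_j$, the product is the
endpoint for a control $\e+z\cdot\varphi$ with step functions $\varphi_i$. After
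replacing $z$ by $\eps z$, its Jacobian has a nonzero term of degree
$\sum k_i\le D$ in $\eps$. That degree must equal $D$, which proves the claim.
The coefficients of $P$ depend continuously on $\varphi\in L^1$, so we may take
$\varphi$ smooth and supported in $(0,1)$. Fix $z_0$ with $P(z_0)P(-z_0)\ne0$.

Return to $H$, and let $\Psi(z)$ be the endpoint in the statement of the lemma.
By \eqref{eq:expand} and multilinearity,
\[
\dil_{1/T}\Psi(z)=\sum_w\eps^{k(w)}\big(P_w(z)+O(\delta)\big)[w]_v+O(1/T).
\]
The errors are polynomials in $z$ of bounded degree whose coefficients have the
stated size. Expand the Jacobian and apply \eqref{eq:basis} at $v$. Since
$|v-\e|\le\delta$, $\eps\le\delta$ and $1/T\le\delta\eps^D$, the Jacobian equals
$\eps^D(P(z)+O(\delta))$ for bounded $z$. So for small $\delta$, the Jacobian of
$\Psi$ has absolute value at least $cT^{q-1}\eps^D$ within distance $2\delta$ of
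$\pm z_0$. By B\'ezout's theorem, each point has a bounded number of preimages
under $\Psi$ at which the Jacobian is nonzero. The change of variables formula
gives the density bound.
\end{proof}

\section{Proof of finite size bounds and convergence}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\mathcal B$ be the ball of radius $n-1$ about $o$, so that
$|\mathcal B|\asymp n^q$. The upper bound follows from Theorem \ref{thm:upper}
and
\[
N_X(n)\le N_{X\wedge K_n}(n)+\sum_{x\in\mathcal B}(X_x-K_n)_+ .
\]
For the lower bound, as in \citet{BSVb}, we first use the largest weight:
\begin{equation}\label{eq:max}
\begin{aligned}
\E N_X(n)\ge\E\max_{x\in\mathcal B}X_x
&\ge c\int_0^\infty\min\big(1,n^q\P(X>t)\big)\,dt\\
&=cK_n+cn^q\int_{K_n}^\infty\P(X>t)\,dt .
\end{aligned}
\end{equation}
Let $L$ be the largest positive integer for which the size in Theorem
\ref{thm:lower} is at most $n$, and let $L=0$ if there is none. Then
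$B^L\ge cn$. Splitting the integral \eqref{eq:norm} at $B^{-L}$ gives
\[
n\|X\wedge K_n\|\le n\|X\wedge X^*(B^{-Lq})\|+nB^{-L}K_n\le C\,\E N_X(n),
\]
by Theorem \ref{thm:lower} and \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As on $\Z^q$ \citep{GK,M}, we concatenate animals and then truncate. A height
function takes the place of the first coordinate.

By \citet{Tr}, $G$ has an automorphism-invariant partition into finite blocks,
on which $\mathrm{Aut}(G)$ induces a finitely generated virtually nilpotent
group with finite stabilizers. A torsion-free nilpotent subgroup of finite index
acts freely on the blocks with finitely many orbits, and has a homomorphism onto
$\Z$. Let $\Gamma$ be its preimage in $\mathrm{Aut}(G)$. Giving height zero to
one block in each orbit, we obtain $\chi:G\to\Z$ such that each element of
$\Gamma$ shifts $\chi$ by a constant, and all integer shifts occur. As $\Gamma$
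has finitely many orbits on vertices, for all $x,y$ there is $x'\in\Gamma x$
with $\chi(x')>\chi(y)$ within distance $C$ of $y$.

Suppose first that $X\le K$, and let constants depend on $K$. A maximum $F$ of
finitely many sums, each over at most $k$ vertices, is a convex
$\sqrt k$-Lipschitz function of the weights. The convex concentration inequality
of \citet{T95} gives $\P(|F-\E F|>t)\le Ce^{-ct^2/k}$, and in particular
\begin{equation}\label{eq:conc}
\P(|F-\E F|>k^{2/3})\le p_k:=Ce^{-ck^{1/3}} .
\end{equation}
By the Borel--Cantelli lemma, it suffices to show that $a(n)/n$ converges, where
$a(n)=\E N_X(n)$.

Fix a large $k$. Let $N_x^+$ be the largest weight of a connected set of at most
$k$ vertices which contains $x$ and on which $\chi\ge\chi(x)$. Then $N_X(k)$ is
at most the maximum of $N_x^+$ over the $O(k^q)$ vertices within distance $k$ of
$o$. By \eqref{eq:conc}, some $x$ has $\E N_x^+\ge a(k)-2k^{2/3}$. Call
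$x'\in\Gamma x$ \emph{poor} if $N_{x'}^+<a(k)-3k^{2/3}$. This has probability at
most $p_k$. Color $G$ with $O(k^q)$ colors so that vertices of the same color
are more than $2k$ apart. Within one color, vertices are poor independently. By
Theorem \ref{thm:upper} for Bernoulli weights, the largest number of poor
vertices in an animal of size $n$ has mean at most $Ck^qp_k^{1/q}n$.

Choose $x_1\in\Gamma x$ within distance $C$ of $o$. Given $x_i$, let
$\mathcal A_i$ attain $N_{x_i}^+$ and let $y$ be a highest vertex of
$\mathcal A_i$. Choose $x_{i+1}\in\Gamma x$ strictly higher than $y$ and within
distance $C$ of it. The sets $\mathcal A_1,\dots,\mathcal A_m$ are disjoint and
lie in an animal of size $n=m(k+C)$. Hence
\[
\frac{a(n)}n\ge\frac{a(k)-3k^{2/3}}{k+C}-Ck^{q+1}p_k^{1/q}.
\]
Since $a$ is nondecreasing, letting $m\to\infty$ and then $k\to\infty$ gives
$\liminf a(n)/n\ge\limsup a(k)/k$. This proves convergence for bounded weights.

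In general, set $\mu_G(X)=\sup_K\mu_G(X\wedge K)$. Theorems \ref{thm:finite} and
\ref{thm:upper}, with monotone convergence, give $\mu_G(X)\asymp\|X\|$. If
$\|X\|=\infty$, then $N_X(n)/n\to\infty$ by comparison with the truncated
weights. Otherwise $\|(X-K)_+\|\to0$ by dominated convergence. Since
$0\le N_X-N_{X\wedge K}\le N_{(X-K)_+}$, the two parts of Theorem
\ref{thm:upper} give convergence in $L^1$ and almost surely.
\end{proof}

\section{Proof of dimension-free bounds}

In this section $G=\Z^q$, so $D=q-1$ and $\|X\|=J_q^{(q+1)/(2q)}$. All constants
are absolute. Write $g(\lambda)=X^*(e^{-\lambda})$, and let $I_q$ be the
integral in Theorem \ref{thm:dimfree}. By \eqref{eq:norm},
\begin{equation}\label{eq:g}
g(aq)\le2e^a\|X\|\qquad(a>0).
\end{equation}
For bounded $q$, Theorem \ref{thm:dimfree} follows from Theorem \ref{thm:main}
and \eqref{eq:g}. We therefore assume $\log q\ge6$, and also $\|X\|<\infty$. For
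$j\ge0$ define
\[
\rho_j=qe^{-2^j},\qquad Q_j=[\rho_{j+1},\rho_j)\cap[\log q,\infty),\qquad
M_j=\sup_{\lambda\in Q_j}\frac{g(\lambda)}\lambda,\qquad
\Sigma=\sum_j2^jM_j,
\]
with $M_j=0$ if $Q_j$ is empty. The supremum in $I_q$ is at least $M_j$ when
$r\ge\rho_j$, and involves no point of $Q_j$ when $r<\rho_{j+1}$. It follows that
\begin{equation}\label{eq:Sigma}
\Sigma/2\le I_q\le2\Sigma+e\,g(q)/q,\qquad\text{and also}\qquad
g(\log q)\le2I_q .
\end{equation}

We need a version of Lemma \ref{lem:count} that is uniform in $q$. Run a
nearest-neighbor walk of $qn$ steps from the origin, where $n=2^L$, at constant
speed over the time interval $[0,n]$. The graph of its $i$th coordinate is a
planar curve of some length $n_i$. Let $u^i:[0,n_i]\to\R^2$ be its unit tangent,
parametrized by arclength. Define $\eps_j(u^i)$ as for $\Z^2$, that is, with
$\theta=1/4$. Then $\eps_j=q^{-1}\sum_i\eps_j(u^i)$ satisfies \eqref{eq:eps}
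with an absolute constant. The following lemma is proved after the theorem.

\begin{lemma}\label{lem:countZ}
Let $m=2^j\le n$, $T=n/m$ and $\eps>0$. At most $(C^qT^q\eps^{q-1})^m$ sequences
of $m$ vertices are visited in order by such a walk with $\eps_j\le\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dimfree}]
Write $\mu=\mu_{\Z^q}$.

\medskip\noindent\textbf{Lower bound by the first term.}
Run the construction in the proof of Theorem \ref{thm:lower} in $H=\R^q$, with
$\e=e_1$, $\eta=1$ and $B=4$. Take $\varphi_i=\varphi_0e_{i+1}$, where
$\varphi_0$ is a fixed smooth bump of integral one. Take $z_0=0$ and
$\zeta_{k,i}$ uniform on $[-1,1]^{q-1}$. Declare every time good, and let $\psi$
round to the nearest lattice point.

In the proof of \eqref{eq:hit}, the conditional law of $\gamma(t_m)$ is now
uniform on a cube of side $2\eps_kR_k$. Thus \eqref{eq:hit} holds with $C=1$,
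without Lemma \ref{lem:density}. The cells are unit cubes, so \eqref{eq:spread}
also holds with $C=1$, and $A$ can be an absolute constant. Each coordinate of
$u(t)$ has bounded second moment. We replace the length cutoff by the
requirement that the $\ell^1$ length be at most $Cqn$, which holds with
probability at least $0.9$. There are at most $n$ retained points, and rounding
each adds at most $q$ to the length. So they lie in an animal of size $Cqn$, and
\[
\E N_X(\lceil Cq4^L\rceil)\ge c\,4^L\|X\wedge X^*(4^{-Lq})\|.
\]
Letting $L\to\infty$ gives $\mu(X)\ge c\|X\|/q$.

\medskip\noindent\textbf{Lower bound by the second term.}
The terms of $\Sigma$ with $j\le3$ are at most $Cg(q)/q\le C\mu(X)$. By
\eqref{eq:Sigma}, it remains to show that
$\sum_{j\in\mathcal J}2^jM_j\le C\mu(X)$, where $\mathcal J$ is the set of
$j\ge4$ of a given parity with $Q_j\ne\emptyset$. Assume that $\mathcal J$ is
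nonempty. For $j\in\mathcal J$, pick $\lambda_j\in Q_j$ with
$g(\lambda_j)\ge\lambda_jM_j/2$, and let $T_j$ be the power of two with
\[
8\lambda_j\le2^jT_j<16\lambda_j .
\]
Since $2^j\le\log q\le\lambda_j$, each $T_j$ is an integer. Since
$T_j\le\lambda_j\le\rho_j$, we have $2^j\le\log(q/T_j)$. Along $\mathcal J$, the
$\lambda_j$ decrease by a factor of at least $4$ at each step. So the $2^jT_j$
decrease by a factor of at least $2$, and the $T_j$ are distinct.

Let $\gamma$ be the random walk whose steps are uniform on
$\{e_1,\dots,e_q\}$. Let $T_*=\max T_j\le q/e$. For $n$ divisible by $2T_*$,
put
\[
Z=\{(\gamma(t),j):\ j\in\mathcal J,\ 0<t\le n,\
t\text{ an odd multiple of }T_j\}.
\]
The vertices of $Z$ are distinct. Define the nondecreasing function
$\Phi(t)=\bar t\log(q/\bar t)$, where $\bar t=t\wedge T_*$. The quantity
$\max_x\P(\gamma(t)=x)$ is nonincreasing in $t$ and at most $t!/q^t$, so it is
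at most $e^{-\Phi(t)}$. Moreover,
\begin{equation}\label{eq:Phi}
\sum_{j\in\mathcal J}2\lambda_j\min(1,t/T_j)\le
\frac14\sum_{j\in\mathcal J}2^j\min(T_j,t)\le\Phi(t).
\end{equation}
Indeed, we may assume $t\le T_*$. The terms with $T_j\ge t$ and those with
$T_j<t$ each form a sequence with ratios at least $2$, and every term is at most
$\Phi(t)$.

A set $S$ of pairs determines the times at which its vertices must be visited.
Let $\ell_a$ be the gaps between these times, starting from $0$. If
$S\subset Z$ is possible, then as in \eqref{eq:gaps}, $S$ has at most
$\sum_a\min(1,\ell_a/T_j)$ pairs of level $j$. The Markov property and
\eqref{eq:Phi} give
\[
\P(S\subset Z)\le\prod_ae^{-\Phi(\ell_a)}\le\prod_{(x,j)\in S}e^{-2\lambda_j}.
\]
Lemma \ref{lem:spread} with $p_j=e^{-\lambda_j}$ now yields
\[
\E N_X(n+1)\ge cn\sum_{j\in\mathcal J}\frac{g(\lambda_j)}{T_j}
\ge cn\sum_{j\in\mathcal J}2^jM_j .
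\]

\medskip\noindent\textbf{Upper bound.}
With Lemma \ref{lem:countZ} in place of Lemma \ref{lem:count}, the estimates
\eqref{eq:union} and \eqref{eq:holder} hold for walks of $qn$ steps, with
absolute constants. Take $z$ to be a small absolute constant. With probability
at least $1/2$, on every such walk the $n$ vertices with smallest labels have
total weight at most $Cn\|X\|$, and all other labels exceed
$(zr_L)^q\ge e^{-C_3q}$. Every animal of size $qn/2$ is covered by such a walk.
Theorem \ref{thm:main} therefore gives
\begin{equation}\label{eq:split}
\mu(X)\le C\|X\|/q+\mu\big(X\wedge g(C_3q)\big).
\end{equation}

Write $X=g(\mathcal E)$ with $\mathcal E$ standard exponential, and let
$\mathcal E_r=\mathcal E\one_{\{\mathcal E\ge r\}}$. We claim that
\begin{equation}\label{eq:exp}
\mu(\mathcal E_r)\le4\log(12q/r)\qquad(6\le r\le q).
\end{equation}
In an animal of size $n$, list the vertices with $\mathcal E_x\ge r$ in the
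order of a walk around a spanning tree. The list $x_1,\dots,x_m$ satisfies
$\sum_a|x_a-x_{a-1}|_1\le2n$, where $x_0=o$. With $y=r/(12q)$, the number of
such lists is at most
\[
y^{-2n}\Big(\frac{1+y}{1-y}\Big)^{qm}\le y^{-2n}e^{rm/4}.
\]
Since $\E[e^{\mathcal E/2};\mathcal E\ge r]=2e^{-r/2}$, we obtain
\[
\E\exp\big(N_{\mathcal E_r}(n)/2\big)\le y^{-2n}\sum_{m\ge0}(2e^{-r/4})^m
\le2y^{-2n}.
\]
Jensen's inequality proves \eqref{eq:exp}. Finally,
\[
X\wedge g(C_3q)\le g(\log q)+\sum_{j:\,Q_j\ne\emptyset}M_j\,\mathcal E_{\inf Q_j}
+\frac{e\,g(C_3q)}q\,\mathcal E_{q/e}.
\]
The functional $\mu$ is monotone and sublinear. So \eqref{eq:g},
\eqref{eq:Sigma} and \eqref{eq:exp} bound the last term of \eqref{eq:split} by
$CI_q+C\|X\|/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:countZ}]
We may assume $T^{-1/4}\le\eps\le C$, so that $\eps T\ge1$. Let $\ell_a$ be the
time between visits $a-1$ and $a$. Over that time interval, let $y_{a,i}\in\Z$
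be the increment of the $i$th coordinate and $\sigma_{a,i}$ the arclength of its
graph. Then $\sum_i\sigma_{a,i}\le2q\ell_a$ and $\sum_in_i\le2qn$.

Apply the $\Z^2$ case of Lemma \ref{lem:code} to each $u^i$, obtaining integers
$h_{a,i}$ and vectors $v_{a,i}$. Increase each $h_{a,i}$ just enough that
$h_{a,i}\ge n_i/n$ and $\sigma_{a,i}\le h_{a,i}\ell_a$. We still have
$\sum_{a,i}h_{a,i}\le Cqm$. Hence $\prod h_{a,i}\le C^{qm}$, and there are at
most $C^{qm}$ possible arrays $(h,v)$. The nonnegative integers
$\lfloor\ell_a/(\eps T)\rfloor$ have sum at most $m/\eps$, so there are at most
$(C/\eps)^m$ possibilities for them.

Fix all these data, and drop the indices $a,i$. Write $v=(v',v'')$ and
$\rho=2h^3\eps T$. Since $|\int f|\le\|f\|_*$, Lemma \ref{lem:code} gives
\[
|(\ell,y)-\sigma v|\le\rho .
\]
If $\ell\le2\rho$, then $|y|\le\sigma\le2h\rho$. Otherwise
$\sigma v'\ge\ell/2$, so $v'\ge1/(2h)$. Also $|yv'-\ell v''|\le\rho$, and $\ell$
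is known to within $\eps T$. This confines $y$ to a known interval of length
$Ch\rho$. Combining the two cases, $y$ has at most $Ch^4\eps T$ possible values.
The increments $y_{a,i}$ determine the sequence of vertices, so the number of
sequences is at most $C^{qm}\eps^{-m}(\eps T)^{qm}$.
\end{proof}

\end{document}
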